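\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\imag}{\mathfrak{i}}
\newcommand{\edges}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\nvol}{Vol}
\DeclareMathOperator{\tr}{Tr}

\title{On the generic root count of the Kuramoto equations:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The synchronized states of a Kuramoto network are zeros of a system of
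    Laurent polynomials. Chen, Korchevskaia, and Lindberg proved that, for
    generic parameters, the number of complex zeros is the normalized volume
    of the adjacency polytope of the network. We give a short proof in two
    steps. A greedy walk in the graph bounds the size of every zero, and a
    comparison of dimensions turns this bound into the exact count. The proof
    uses no triangulation, homotopy, or tropical geometry, and it does not
    rely on the theorems of Kushnirenko and Bernshtein. It also gives explicit
    coupling coefficients that attain the count on every connected graph.
\end{abstract}

\section{Introduction}

Networks of coupled oscillators, from populations of cells to power grids,
are commonly described by the Kuramoto model \cite{Kuramoto}. The states in
which all oscillators turn at one frequency $\overline{w}$ are the solutions
$(\theta_0,\ldots,\theta_n)$ of the \emph{Kuramoto equations}
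\[
    w_i - \overline{w} = \sum_{j \sim i} k_{ij} \sin(\theta_i - \theta_j)
    \quad\text{for } i = 0,\ldots,n,
\]
where the $w_i$ are natural frequencies and the $k_{ij} = k_{ji}$ are coupling
coefficients on the edges of a graph. Our subject is the number of complex
solutions, counted up to rotation.

For $N$ oscillators, Baillieul and Byrnes obtained the upper bound
$\binom{2N-2}{N-1}$ in 1982 \cite{BB}. A bound that depends on the graph comes
from Kushnirenko's theorem \cite{Kushnirenko}: there are no more isolated
solutions than the normalized volume of the adjacency polytope
\cite{ChenUnmixing,CDM}. Chen, Davis, and Mehta settled the count for trees
and cycles \cite{CDM}. Chen, Korchevskaia, and Lindberg then proved that this
bound is generically attained on every connected graph
\cite[Theorem~3.5]{CKL}. They take the upper bound from Kushnirenko's theorem.
For the lower bound they construct a regular unimodular triangulation from a
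symmetric lifting, associate its cells with spanning trees, solve a system on
each tree, and continue the solutions along a polyhedral homotopy \cite{HS},
which they analyze with Puiseux series.

We know of no other proof in the literature that covers all graphs, but there
is closely related work. Helminck, Henriksson, and Ren expressed the generic
root count of the model with phase delays as a mixed volume \cite{HHR}. Chen
\cite{ChenCriterion} and Mascarin and Telen \cite[Theorem~2.3]{MT} counted the
zeros of similar systems in which different equations have independent
coefficients. Esterov counted the critical points of a Laurent polynomial with
independent coefficients \cite{Esterov}. These works all build on the theory
of Bernshtein \cite{Bernshtein} and Kushnirenko, which supplies the passage
from zeros to volumes. This suggests the following.

\begin{question}\label{q}
    Can the generic root count be derived directly from the Kuramoto
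    equations, without any theorem that relates root counts to volumes?
\end{question}

We show that it can. For coupling coefficients of very different sizes, we
prove one inequality by walking along the edges that carry the largest terms.
The inequality implies that the sum of a Laurent polynomial over all solutions
is a polynomial of controlled degree in the frequencies. The upper and lower
bounds then follow from two injective linear maps. We need no information on
the faces or subdivisions of the polytope.

Several of the ideas have earlier sources. Our condition on the coupling
coefficients plays the role of the symmetric lifting in \cite{CKL}, and it
involves the same products around cycles as the balancing conditions in
\cite[Section~4]{CKL}. The walk is a quantitative form of the usual proof that
a nonzero circulation contains a cycle. Reading a root count from the growth
of a lattice point count is the idea of Khovanskii's proof of Kushnirenko's
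theorem \cite{Khovanskii}. In place of Hilbert polynomials we use sums over
fibers together with Liouville's theorem, a classical device in complex
analysis.

Section~\ref{sec: prelims} fixes notation and states the three textbook facts
we need. Section~\ref{sec: count} answers Question~\ref{q}, and
Section~\ref{sec: conclusion} contains closing comments.

\section{Notation and preliminaries}\label{sec: prelims}

Throughout, $G$ is a connected simple graph on the nodes $0,\ldots,n$, with
$n \ge 1$ and edge set $\edges$. We write $i \sim j$ if $\{i,j\} \in \edges$.
For $x \in (\CC^*)^n$ and $u \in \ZZ^n$, we put
$x^u = x_1^{u_1} \cdots x_n^{u_n}$. The norm $\|\cdot\|$ is the sum of the
moduli of the coordinates.

A property holds for \emph{generic} parameters if it holds outside the zero
set of a nonzero polynomial. Such a polynomial cannot vanish at all real
points, so a property of generic complex parameters is also a property of
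generic real parameters.

\subsection{Algebraic Kuramoto equations}

Fix $\theta_0 = 0$ and put $x_i = \exp(\imag\theta_i)$, so that $x_0 = 1$.
Let $\overline{w}_i = w_i - \overline{w}$, and let
$a_e = a_{ij} = k_{ij}/(2\imag)$ for each edge $e = \{i,j\}$. Define
\[
    \phi_i(x) = \sum_{j \sim i} a_{ij}
    \left( \frac{x_i}{x_j} - \frac{x_j}{x_i} \right)
    \quad\text{for } i = 0,\ldots,n.
\]
The \textbf{algebraic Kuramoto system} is
\begin{equation}\label{equ: kuramoto}
    \overline{w}_i - \phi_i(x) = 0 \quad\text{for } i = 1,\ldots,n.
\end{equation}
Its solutions in $(\CC^*)^n$ are called its $\CC^*$-zeros. They form a fiber
of the map $\phi = (\phi_1,\ldots,\phi_n) : (\CC^*)^n \to \CC^n$. Since
$a_{ij} = a_{ji}$, we have $\phi_0 + \cdots + \phi_n = 0$. Hence
$|\phi_i(x)| \le \|\phi(x)\|$ for every node $i$, including $i = 0$.

\subsection{Adjacency polytopes}

Let $\vec{e}_1,\ldots,\vec{e}_n$ be the standard basis of $\RR^n$ and let
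$\vec{e}_0 = 0$. The \textbf{adjacency polytope} of $G$ is
\[
    \nabla_G = \conv\{ \pm(\vec{e}_i - \vec{e}_j) \mid i \sim j \}.
\]
These vectors span $\RR^n$ because $G$ is connected, so the origin is an
interior point. The normalized volume $\nvol(\nabla_G)$ is the Euclidean
volume multiplied by $n!$.

\subsection{Three standard facts}

\begin{enumerate}
    \item[(F1)] \emph{Degree of a map.}
        Let $\Phi : (\CC^*)^m \to \CC^m$ be given by Laurent polynomials whose
        Jacobian determinant is not identically zero. There is an integer
        $d \ge 1$, the \emph{degree} of $\Phi$, such that every point of some
        nonempty Zariski open subset of $\CC^m$ has exactly $d$ preimages, all
        nonsingular. (See \cite[Proposition~7.16]{Harris}. For nonsingularity,
        remove the Zariski closure of the image of the critical locus, which
        has dimension less than $m$.)

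    \item[(F2)] \emph{Liouville's theorem.}
        Let $h$ be holomorphic on a nonempty Zariski open set
        $U \subseteq \CC^n$, and suppose $|h(z)|/(1+\|z\|)^r$ is bounded on $U$
        for an integer $r \ge 0$. Then $h$ is a polynomial of degree at most
        $r$. (By Riemann's extension theorem \cite[Section~0.1]{GH}, $h$
        extends to $\CC^n$, and then Cauchy's estimates apply.)

    \item[(F3)] \emph{Volume as a Riemann sum.}
        For a polytope $P \subset \RR^n$, we have
        $|rP \cap \ZZ^n|/r^n \to \nvol(P)/n!$ as $r \to \infty$.
\end{enumerate}

\section{Generic $\CC^*$-root count}\label{sec: count}

The generic root count can be computed on any nonempty Euclidean open set of
parameters. We choose a convenient one, prove two lemmas, and then deduce the
theorem.

\begin{definition}\label{def: separated}
    Let $L = n(n+1)\log n$. We call $a \in (\CC^*)^{\edges}$
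    \textbf{separated} if
    \[
        \Big| \sum_{e \in C} \varepsilon_e \log|a_e| \Big| > L
    \]
    for every cycle $C$ of $G$ and all signs $\varepsilon_e = \pm 1$ with
    $\sum_{e \in C} \varepsilon_e = 0$.
\end{definition}

The separated vectors form an open set. To see that it is nonempty, number the
edges $1,2,\ldots$ and let $\log|a_e| = 2^t(L+1)$ on edge number $t$. This
vector is separated because a signed sum of distinct powers of $2$ is a
nonzero integer.

\begin{lemma}\label{lem: bound}
    If $a$ is separated, there is a constant $\gamma$ such that
    \begin{equation}\label{equ: bound}
        |x_i/x_j| \le \gamma\,(1 + \|\phi(x)\|)
        \quad\text{for all } x \in (\CC^*)^n \text{ and all } i \sim j.
    \end{equation}
\end{lemma}

\begin{proof}
    Fix $x$. Define the \emph{load} of an edge $e = \{i,j\}$ to be
    $s_e = |a_e| \max\{|x_i/x_j|, |x_j/x_i|\}$, and put
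    \[
        M = \max_{e} s_e, \qquad B = \|\phi(x)\| + \|a\|.
    \]
    Since $|x_i/x_j| \le M/|a_{ij}|$, it is enough to show that either
    $M \le n^n B$ or $M$ is at most a constant independent of $x$. So assume
    $M > n^n B$.

    Each edge $e$ at a node $i$ contributes two terms to $\phi_i(x)$, one of
    modulus $s_e$ and one of modulus at most $|a_e|$. The triangle inequality
    therefore gives
    \[
        s_e \le B + \sum_{e' \ni i,\; e' \ne e} s_{e'}.
    \]
    The right side has at most $n$ summands, counting $B$. Hence, if
    $s_e > nB$, each endpoint of $e$ lies on another edge of load at least
    $s_e/n$.

    Begin a walk by crossing an edge of load $M$, and leave each node you
    reach by such an edge. Since $M/n^{n-1} > nB$, the walk can be extended
    $n$ times. It then has $n+1$ edges, all with loads in $[M/n^n, M]$, and
    consecutive edges are distinct. There are only $n+1$ nodes, so some node
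    is repeated, and the first repetition closes a cycle $C$.

    The numbers $\log|x_i/x_j|$, taken around $C$, add up to zero. The one on
    the edge $e$ equals $\varepsilon_e(\log s_e - \log|a_e|)$ for a sign
    $\varepsilon_e = \pm 1$. With $\sigma = \sum_{e \in C} \varepsilon_e$, we
    get
    \[
        \Big| \sigma \log M - \sum_{e \in C} \varepsilon_e \log|a_e| \Big|
        = \Big| \sum_{e \in C} \varepsilon_e \log\frac{M}{s_e} \Big|
        \le (n+1)\log(n^n) = L.
    \]
    As $a$ is separated, the integer $\sigma$ is nonzero. Thus
    $\log M \le L + \sum_{e \in \edges} \big|\log|a_e|\big|$, a constant
    independent of $x$.
\end{proof}

This inequality alone determines the degree of $\phi$.

\begin{lemma}\label{lem: degree}
    If $\phi$ satisfies \eqref{equ: bound} and its Jacobian determinant is not
    identically zero, then its degree $d$ equals $\nvol(\nabla_G)$.
\end{lemma}

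\begin{proof}
    For an integer $r \ge 0$, let $R_r$ be the span of the monomials $x^u$
    with $u \in r\nabla_G \cap \ZZ^n$, and let $S_r$ be the space of
    polynomials of degree at most $r$ in $z = (z_1,\ldots,z_n)$. Since
    $\nabla_G$ is convex and has the origin in its interior, the spaces $R_r$
    increase with $r$, satisfy $R_r R_{r'} \subseteq R_{r+r'}$, and together
    contain every Laurent polynomial. Each $\phi_i$ lies in $R_1$, so
    \begin{equation}\label{equ: pull}
        p \in S_r \quad\Longrightarrow\quad p \circ \phi \in R_r.
    \end{equation}

    Let $U$ be the Zariski open set given by (F1) for $\phi$. By the inverse
    function theorem, near each point of $U$ the fiber $\phi^{-1}(z)$ consists
    of $d$ points $\xi_1(z),\ldots,\xi_d(z)$, where each $\xi_j$ is a
    holomorphic local inverse of $\phi$. So, for a Laurent polynomial $g$, the
    \emph{trace}
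    \[
        \tr(g)(z) = \sum_{x \in \phi^{-1}(z)} g(x)
    \]
    is holomorphic on $U$. A lattice point of $r\nabla_G$ has the form
    $u = r\sum_v \lambda_v v$, where the sum is a convex combination of the
    vectors $v = \pm(\vec{e}_i - \vec{e}_j)$ with $i \sim j$. By
    \eqref{equ: bound},
    \[
        |x^u| = \prod_v |x^v|^{r\lambda_v} \le \gamma^r (1 + \|z\|)^r
        \quad\text{for } x \in \phi^{-1}(z).
    \]
    Therefore (F2) gives
    \begin{equation}\label{equ: push}
        g \in R_r \quad\Longrightarrow\quad \tr(g) \in S_r.
    \end{equation}

    Fix $z^* \in U$. By interpolation, choose polynomials $b_1,\ldots,b_d$ for
    which the matrix $H(z) = [\,b_i(\xi_j(z))\,]_{i,j}$ is the identity at
    $z^*$. Then $H(z)$ is invertible for $z$ near $z^*$. Choose $c$ with
    $b_1,\ldots,b_d \in R_c$. By \eqref{equ: pull} and \eqref{equ: push}, for
    every $r$ we have linear maps
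    \begin{align*}
        \alpha &: (S_r)^d \to R_{r+c}, &
        (p_1,\ldots,p_d) &\mapsto \textstyle\sum_i b_i \cdot (p_i \circ \phi),
        \\
        \beta &: R_r \to (S_{r+c})^d, &
        g &\mapsto \big(\tr(b_1 g),\ldots,\tr(b_d g)\big).
    \end{align*}

    Both maps are injective. If $\alpha(p_1,\ldots,p_d) = 0$, evaluation at
    the points $\xi_j(z)$ gives $(p_1(z),\ldots,p_d(z))\,H(z) = 0$ near $z^*$.
    So every $p_i$ vanishes on an open set and is zero. If $\beta(g) = 0$,
    then $H(z)\,(g(\xi_1(z)),\ldots,g(\xi_d(z)))^\top = 0$ near $z^*$. So $g$
    vanishes on a neighborhood of $\xi_1(z^*)$ and is zero. Comparing
    dimensions, we obtain
    \[
        d\binom{r+n}{n} \le |(r+c)\nabla_G \cap \ZZ^n|
        \qquad\text{and}\qquad
        |r\nabla_G \cap \ZZ^n| \le d\binom{r+c+n}{n}.
    \]
    Divide by $r^n/n!$ and let $r \to \infty$. By (F3),
    $d \le \nvol(\nabla_G) \le d$.
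\end{proof}

It remains to let the coupling coefficients vary.

\begin{theorem}[{Chen, Korchevskaia, and Lindberg \cite[Theorem~3.5]{CKL}}]
\label{thm: main}
    Let $G$ be a connected graph. Let $\overline{w}_1,\ldots,\overline{w}_n$
    and the nonzero symmetric coupling coefficients $k_{ij} = k_{ji}$ be
    generic, either real or complex. Then the algebraic Kuramoto system
    \eqref{equ: kuramoto} has exactly $\nvol(\nabla_G)$ zeros in $(\CC^*)^n$,
    and each of them is isolated and nonsingular.
\end{theorem}

\begin{proof}
    Write $\phi^a$ for the map $\phi$ with coefficients $a$, and consider
    \[
        \Phi : (\CC^*)^{\edges} \times (\CC^*)^n \to \CC^{\edges} \times \CC^n,
        \qquad \Phi(a,x) = (a, \phi^a(x)).
    \]
    Its Jacobian determinant is $\det(\partial\phi^a/\partial x)$. When all
    $a_e$ and all $x_i$ equal $1$, the matrix $\partial\phi^a/\partial x$
    represents the quadratic form $2\sum_{\{i,j\} \in \edges}(y_i - y_j)^2$,
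    with $y_0 = 0$. This form is positive definite because $G$ is connected.
    So (F1) applies to $\Phi$. It gives an integer $d \ge 1$ and a nonempty
    Zariski open set $W$ such that, for every $(a,z) \in W$, the equation
    $\phi^a(x) = z$ has exactly $d$ solutions, all nonsingular and hence
    isolated.

    The pairs $(a,z)$ with $a$ separated form a nonempty Euclidean open set,
    so one of them lies in $W$. For its first component $a$, the set
    $\{z \mid (a,z) \in W\}$ is nonempty and Zariski open. Thus the Jacobian
    determinant of $\phi^a$ is not identically zero, and $\phi^a$ has degree
    $d$. Lemmas~\ref{lem: bound} and~\ref{lem: degree} give
    $d = \nvol(\nabla_G)$. This proves the theorem for generic complex
    parameters, and therefore for generic real ones.
\end{proof}

The extensions in \cite[Section~3]{CKL} to Bernshtein-generality, phase
delays, and power flow equations are deduced there from the statement of this
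theorem, so they need no change. Our lemmas also give an explicit version of
the count.

\begin{corollary}\label{cor: explicit}
    If $a$ is separated, then for all
    $\overline{w}_1,\ldots,\overline{w}_n \in \CC$ the system
    \eqref{equ: kuramoto} has exactly $\nvol(\nabla_G)$ zeros in $(\CC^*)^n$,
    counted with multiplicity.
\end{corollary}

\begin{proof}
    Since $G$ is connected and $x_0 = 1$, inequality \eqref{equ: bound} shows
    that $\phi$ is proper. Its fibers are compact affine varieties, so they
    are finite. The total multiplicity near an isolated solution is preserved
    under small perturbations \cite[Section~5.2]{GH}. Together with
    properness, this shows that the total multiplicity of $\phi^{-1}(z)$ is
    locally constant, hence constant, on $\CC^n$. In particular $\phi$ is
    onto, so by Sard's theorem its Jacobian determinant is not identically
    zero. The constant is then the degree of $\phi$, which is given by
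    Lemma~\ref{lem: degree}.
\end{proof}

If $G$ has no even cycle, every $a \in (\CC^*)^{\edges}$ is separated. We thus
recover the root count for such graphs in \cite[Section~4.4]{CKL}.

\begin{remark}\label{rmk: faces}
    For comparison, we adapt the method of \cite{ChenCriterion,MT} to
    \eqref{equ: kuramoto}. It rests on Bernshtein's theorem
    \cite{Bernshtein}: if $n$ Laurent polynomials share an $n$-dimensional
    Newton polytope $P$, and their truncations to each proper face have no
    common $\CC^*$-zero, then they have $\nvol(P)$ common $\CC^*$-zeros,
    counted with multiplicity.

    After multiplication by a generic matrix, all equations of
    \eqref{equ: kuramoto} have Newton polytope $\nabla_G$. Put $a_v = a_{ij}$
    for $v = \pm(\vec{e}_i - \vec{e}_j)$. The truncation to a proper face $F$
    is equivalent to $dg = 0$, where $g = \sum_{v \in F} a_v x^v$. The face
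    lies in a hyperplane $\langle y, \cdot \rangle = 1$. As observed in
    \cite{ChenCriterion,MT}, it therefore contains no opposite pair, so the
    coefficients of $g$ are independent. Moreover
    $g = \sum_i y_i x_i\,\partial g/\partial x_i$. Fix $v_0$ among the
    exponents of $g$. At a zero of $dg$ we have $g = 0$, so $-a_{v_0}$ is one
    of the finitely many critical values of
    $\sum_{v \in F,\, v \ne v_0} a_v x^{v - v_0}$. Hence the hypothesis of
    Bernshtein's theorem holds for almost all $a$, and again
    $d = \nvol(\nabla_G)$ in the proof of Theorem~\ref{thm: main}.

    This verification is short because the cited theorem both rules out
    solutions at infinity and computes the count.
    Lemmas~\ref{lem: bound} and~\ref{lem: degree} carry out these two tasks
    directly.
\end{remark}

\section{Concluding remarks}\label{sec: conclusion}

We answered Question~\ref{q} by deriving the generic root count from the
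triangle inequality at each node, a telescoping sum around one cycle, and a
comparison of dimensions. The volume appears as the growth rate of the number
of monomials. Beyond the inverse function theorem and linear algebra, the
proof of Theorem~\ref{thm: main} relies only on (F1)--(F3).

The original proof has a benefit that this one lacks: its homotopy is an
algorithm for finding all the zeros. Also, Definition~\ref{def: separated} is
only a sufficient condition for attaining the count, and we have not tried to
optimize the constant $L$. The exceptional coupling coefficients are studied
in \cite[Section~4]{CKL}.

\end{document}
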